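\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}

\begin{document}
\title{Lower Bounds for Coded Caching from a Symmetry between Caches and Transmissions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In coded caching, a server holding $N$ files broadcasts at rate $R$ to $K$ users, each of which caches $M$ files' worth of data. For unrestricted codes, the best published converse is a factor of two away from the Maddah-Ali--Niesen rate when caches are small and users are numerous. We reduce this factor to $7/5$ in two large-system regimes. When $\mu=M/N$ is fixed and first $N$ and then $K$ grow, we prove that the optimal rate satisfies $0.715/\mu\le R+1\le 1/\mu$. We also prove that the set of pairs $(M,R)$ achievable for every number of users is unchanged when $M$ and $R$ are exchanged. This yields a scheme of rate $N/(M+1)$, together with a converse of $0.715\,N/(M+1)$ when $M$ is fixed and first $K$ and then $N$ grow. The converse turns the decoding constraints into a differential inequality in which caches and transmissions play the same role. It assumes nothing about the placement or the delivery. The exact tradeoff remains open.
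\end{abstract}

\section{Introduction}

A cache lets a network move traffic from busy hours to quiet ones. Maddah-Ali and Niesen \cite{mn14} showed that caches can also create opportunities for coded multicast, so that one transmission serves users who want different files. Their model has two phases.
\begin{itemize}
\item {\it Placement:} each user stores a function of the library, chosen before any request is known.
\item {\it Delivery:} each user names a file, and the server sends one common message from which all users decode.
\end{itemize}
The central question is whether their scheme is close to optimal among all codes. The cutset bound places it within a factor of $12$ \cite{mn14}. Ghasemi and Ramamoorthy \cite{gr17} lowered the factor to $4$ and asked whether it could be reduced further or removed. Yu, Maddah-Ali and Avestimehr \cite{yma19} reached $2.00884$, and $2$ for large libraries. This is still the factor quoted in current work \cite{wang26}.

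The bounds of \cite{yma19} lose the full factor of two when a cache holds a small fraction of the library and the caches together hold many copies of it. This is also where coding helps most. Here we reduce the loss in this regime to $7/5$. We do not remove it, and our bounds are asymptotic, so they do not lower the worst-case factor over all finite $N$ and $K$.

Section \ref{sec:background} gives the model, earlier work and our results. Section \ref{sec:lower} proves the lower bound. Section \ref{sec:gap} proves the symmetry between $M$ and $R$ and derives the multiplicative gaps. Section \ref{sec:variants} treats variants of the problem, Section \ref{sec:comparison} compares with known bounds, and Section \ref{sec:conclusions} concludes.

\section{Background, Related Work and Summary of Contributions}
\label{sec:background}

Write $[m]=\{1,\dots,m\}$ and $x^+=\max(x,0)$. The library $L=(W_1,\dots,W_N)$ consists of independent files, each uniform on $F$ bits. A scheme specifies the following.
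\begin{itemize}
\item For each user $k\in[K]$, a cache $Z_k$ of at most $MF$ bits, which is a function of $L$.
\item For each demand $d\in[N]^K$, a transmission $X_d$ of at most $RF$ bits, which is a function of $L$.
\item For each $d$ and $k$, a decoder that estimates $W_{d_k}$ from $(X_d,Z_k)$.
\end{itemize}

\begin{definition}
The pair $(M,R)$ is achievable for $(N,K)$ if there are schemes whose largest error probability, over all $d$ and $k$, is arbitrarily small. The infimum of such $R$ is $R^\star_{N,K}(M)$.
\end{definition}

This quantity is nondecreasing in $K$. We study the two limits
\begin{equation*}
R_\infty(\mu)=\sup_K\,\liminf_{N\to\infty}R^\star_{N,K}(\mu N),
\qquad
R^\star_{N,\infty}(M)=\sup_K R^\star_{N,K}(M).
\end{equation*}
The only earlier theorem that our main results need is the achievability result of \cite{mn15}: for $0<\mu<1$ and all $N,K$,
\begin{equation}
R^\star_{N,K}(\mu N)\le\frac{1-\mu}{\mu}\big(1-(1-\mu)^K\big)<\frac1\mu-1. \label{eq:ach}
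\end{equation}

\subsection{Related work}

The tradeoff is known exactly when the placement is uncoded \cite{wtp20,yma18}. Coded placement can do better when users outnumber files \cite{tc18,gv18}. For arbitrary codes, the converse has been strengthened by Han's inequality \cite{stc15}, by labeled directed trees \cite{gr17}, by sequential decoding arguments \cite{wbw18,yma19}, and by computer search on small systems \cite{tian18}. For large libraries, \cite{yma19} also determines the tradeoff when $K\le5$ and, in the limit of many users, when $\mu\ge1/2$.

We borrow several ideas. Averaging over a set of revealed files underlies the uses of Han's inequality in \cite{stc15,wbw18}. Repeated requests for one file appear in the second converse of \cite{yma19}. Conditioning on a random number of samples to make later samples nearly independent is the pinning method of \cite{montanari,rt12}. Passing to a system with many virtual users is familiar from private caching \cite{wc21}.

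\subsection{Summary of our contributions}

Let $c_0=0.846^2=0.715716$, which exceeds $5/7$.
\begin{itemize}
\item For every $0<\mu<1$ we prove $c_0/\mu\le R_\infty(\mu)+1\le1/\mu$. In the same limit, the bounds of \cite{yma19} have leading term $1/(2\mu)$.
\item For every $N$, we prove that $(M,R)$ is achievable for all $K$ if and only if $(R,M)$ is.
\item For every $M>0$ we deduce that $R^\star_{N,\infty}(M)\le N/(M+1)$, and that this rate is optimal within a factor $7/5$ for all large $N$.
\item The lower bound extends to the average rate, to decentralized and device-to-device caching, and to multiple requests.
\end{itemize}

\section{Lower Bound on $R_\infty(\mu)$}
\label{sec:lower}

Suppose $(M,R)$ is achievable for $(N,K)$. Take schemes with vanishing error, divide all joint entropies by $F$, and pass to a convergent subsequence. Call the limit $H$. It obeys the Shannon inequalities, and every signal is determined by $L$. By Fano's inequality,
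\begin{equation*}
H(W_{\mathcal A})=|\mathcal A|,\qquad H(Z_k)\le M,\qquad H(X_d)\le R,\qquad H(W_{d_k}|X_d,Z_k)=0 .
\end{equation*}
We will choose some sets of signals at random. In that case $H$ is evaluated for each outcome of the choices, and $\E$ averages over the outcomes. The following example contains the idea of the proof.

\begin{example}
Let $S$ be any set of signals and let $d_b=n$. Since $(X_d,Z_b)$ determines $W_n$,
\begin{equation}
H(X_d|S,Z_b,W_n)=H(X_d|S,Z_b)-H(W_n|S,Z_b)\le H(X_d|S)-H(W_n|S,Z_b). \label{eq:basic}
\end{equation}
If $I(X_d;W_n|S)$ is small, then $I(X_d;Z_b|S,W_n)$ is at least about $H(W_n|S,Z_b)$. Now regard the uncertainty in $L$ as a function of the numbers of transmissions, caches and files that have been revealed. The first quantity is a mixed second difference in transmissions and caches. The second is a first difference in files.
\end{example}

Two things stand between this example and a usable inequality. We must make $I(X_d;W_n|S)$ small. We must also avoid revealing a new file for every pair $(X_d,Z_b)$, which would exhaust the library. Both are handled by revealing transmissions in long groups within which most users keep the same request.

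\subsection{A second-difference inequality}

Fix $0<\delta<1$ and let $\Lambda=1+\lceil(K+2^KR)/\delta\rceil$. Put $m_\tau=\Lambda^\tau$ for $0\le\tau\le K$, and $n_\tau=m_\tau-m_{\tau-1}$ for $\tau\in[K]$.

\begin{definition} {\it Packet.}
Make the following independent choices.
\begin{itemize}
\item Draw $e$ uniformly from $[N]^K$.
\item Draw $p$ uniformly from $[1-\delta,1]$, and put each user in a set $P$ independently with probability $p$.
\item Draw $\tau\in[K]$ with probability proportional to $1/n_\tau$.
\end{itemize}
For each $Q\subseteq[K]$ and each integer $s\ge0$, let the demand $d(Q,s)$ agree with $e$ on $Q$ and have fresh independent uniform entries elsewhere. Define
\begin{equation*}
\Pi(Q,m)=\{W_{e_k}:k\in Q\}\cup\{X_{d(Q',s)}:Q'\subseteq Q,\ 1\le s\le m\}.
\end{equation*}
The packet $Y$ consists of the header $\Pi(P,m_{\tau-1})$ and the payload $U=\{X_{d(P,s)}:m_{\tau-1}<s\le m_\tau\}$.
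\end{definition}

Let $\bar n=\E\,n_\tau$ and $\Gamma=K+2^Km_KR$. Neither depends on $N$. The law of $\tau$ is chosen so that, for every function $f$,
\begin{equation}
\E[n_\tau f(\tau)]=\frac{\bar n}{K}\sum_{t=1}^Kf(t). \label{eq:bias}
\end{equation}

\begin{definition} {\it Profile.}
Let $Y_1,Y_2,\dots$ be independent packets. Let $\pi$ and $\sigma$ be independent uniform orderings of the users and of the files. Let $S_{i,j,\ell}$ consist of $Y_1,\dots,Y_i$, the first $j$ caches in the order $\pi$, and the first $\min(\ell,N)$ files in the order $\sigma$. Define
\begin{equation*}
\sH(i,j,\ell)=\E\,H(L|S_{i,j,\ell}),\qquad
\sI(i,j,\ell)=\E\,I(Y_{i+1};Z_{\pi(j+1)}|S_{i,j,\ell}).
\end{equation*}
\end{definition}
Note that $\sI$ is the mixed second difference of $\sH$ in $i$ and $j$.

\begin{claim}
\label{clm:basic}
We have $\sH(0,0,\ell)=(N-\ell)^+$ and $\sH\ge0$. Increasing $i$, $j$ or $\ell$ by one lowers $\sH$ by a nonnegative amount that is at most $\bar n(R+\delta)$, $M$ or $1$, respectively. Each of these decrements is nonincreasing in each of $i,j,\ell$.
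\end{claim}
\begin{IEEEproof}
Each decrement is the expected conditional entropy of the signal being added. It is nonincreasing by submodularity and exchangeability. A header has entropy at most $K+2^Km_{\tau-1}R\le\delta n_\tau$, and a payload has entropy at most $n_\tau R$. The remaining statements are immediate.
\end{IEEEproof}

\begin{lemma}
\label{lem:packet}
For $j<K$ and $0\le\ell_1<\ell_2<N$,
\begin{equation*}
\sum_{\ell=\ell_1}^{\ell_2}\sI(i,j,\ell)\ge\bar n\Big[(1-\delta)\big(\sH(i,j+1,\ell_1)-\sH(i,j+1,\ell_2)\big)-\Gamma-\frac{2RN^2}{\delta(K-j)(N-\ell_2)}\Big].
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Write $b=\pi(j+1)$ and $S_\ell=S_{i,j,\ell}$. The symbols $e,P,\tau,\Pi,U$ refer to the packet $Y_{i+1}$.

{\it Step 1: we may assume that $W_{e_b}$ is not among the first $\ell$ files.} By the chain rule, $\sI(i,j,\ell)\ge\E\,\Theta_\ell$, where
\begin{equation*}
\Theta_\ell=\one\{b\in P\}\,I\big(U;Z_b\,\big|\,S_\ell,\Pi(P,m_{\tau-1})\big)\ge0 .
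\end{equation*}
Let $\mathcal E_\ell$ be the event $e_b\notin\sigma([\ell])$, and put $g(\ell)=\E[\Theta_\ell|\mathcal E_\ell]$. If $b\in P$, the header contains $W_{e_b}$, so deleting this file from the first $\ell$ files does not change $\Theta_\ell$. When $\mathcal E_\ell$ fails, the deletion leaves a uniform $(\ell-1)$-subset of the other files. Hence
\begin{equation*}
\E\,\Theta_\ell=\Big(1-\frac\ell N\Big)g(\ell)+\frac\ell N\,g(\ell-1),
\end{equation*}
with the last term absent for $\ell=0$. Summing over $\ell$ gives
\begin{equation}
\sum_{\ell=\ell_1}^{\ell_2}\sI(i,j,\ell)\ge\sum_{\ell=\ell_1}^{\ell_2-1}g(\ell). \label{eq:step1}
\end{equation}

{\it Step 2: reduction to one transmission.} For $b\in P$ put
\begin{equation*}
X=X_{d(P,0)},\qquad \Pi'=\Pi(P\setminus\{b\},m_{\tau-1}),\qquad \Pi''=\Pi(P,m_\tau).
\end{equation*}
Fix all choices except the fresh entries of the demands $d(Q,s)$, and let $\E'$ average over these entries. The demands $d(P,s)$, $s\ge0$, are then exchangeable. The chain rule and submodularity give
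\begin{align*}
\E'H\big(U\,|\,S_\ell,\Pi(P,m_{\tau-1})\big)&\ge n_\tau\,\E'H(X|S_\ell,\Pi''),\\
\E'H\big(U\,|\,S_\ell,\Pi(P,m_{\tau-1}),Z_b\big)&\le n_\tau\,\E'H(X|S_\ell,\Pi',Z_b,W_{e_b}).
\end{align*}
User $b$ requests $e_b$ in the demand $d(P,0)$, so (\ref{eq:basic}) applies to the last entropy. We obtain
\begin{equation}
g(\ell)\ge\E\Big[\one\{b\in P\}\,n_\tau\big(H(W_{e_b}|S_\ell,\Pi',Z_b)-\Delta_b\big)\,\Big|\,\mathcal E_\ell\Big], \label{eq:step2}
\end{equation}
where $\Delta_b=H(X|S_\ell,\Pi')-H(X|S_\ell,\Pi'')$. Since $\Pi'\subseteq\Pi''$, we have $\Delta_b\ge0$ for every outcome.

{\it Step 3: the main term.} Neither $S_\ell$ nor $\Pi'$ depends on $e_b$. Given $\mathcal E_\ell$, the index $e_b$ is uniform outside $\sigma([\ell])$. So in the first term of (\ref{eq:step2}) we may replace $e_b$ by $\sigma(\ell+1)$ and drop the conditioning. By the chain rule,
\begin{equation*}
\sum_{\ell=\ell_1}^{\ell_2-1}H(W_{\sigma(\ell+1)}|S_\ell,\Pi',Z_b)\ge H\big(W_{\sigma(\ell_1+1)},\dots,W_{\sigma(\ell_2)}\,\big|\,S_{\ell_1},Z_b\big)-H(\Pi').
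\end{equation*}
The first entropy on the right is independent of $Y_{i+1}$ and has mean $\sH(i,j+1,\ell_1)-\sH(i,j+1,\ell_2)$. Also $H(\Pi')\le\Gamma$, and $\E[\one\{b\in P\}n_\tau\,|\,b]\ge(1-\delta)\bar n$. This accounts for the first two terms in the lemma.

{\it Step 4: the error term.} Fix the choices that define $S_\ell$, and set
\begin{equation*}
\phi(Q,m)=\E\,H\big(X_{d(Q,0)}\,|\,S_\ell,\Pi(Q,m)\big)\in[0,R].
\end{equation*}
For any fixed user $b\in P$, the entry $e_b$ is uniform and independent of $\Pi'$. Thus $(d(P,0),\Pi')$ has the law of $(d(P\setminus\{b\},0),\Pi')$. It follows that $\phi$ is nonincreasing in $Q$, and that the mean of $\Delta_b$ given $(P,\tau)$ is
\begin{equation*}
\big[\phi(P\setminus\{b\},m_{\tau-1})-\phi(P,m_{\tau-1})\big]+\big[\phi(P,m_{\tau-1})-\phi(P,m_\tau)\big].
\end{equation*}
For fixed $m$, differentiating the product measure in $p$ gives
\begin{equation*}
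\E\Big[\sum_{b\in P}\big(\phi(P\setminus\{b\},m)-\phi(P,m)\big)\,\Big|\,p\Big]=-p\,\frac{d}{dp}\E[\phi(P,m)\,|\,p].
\end{equation*}
The average of this quantity over $p\in[1-\delta,1]$ is at most $R/\delta$. The second bracket telescopes in $\tau$, with sum at most $R$. By (\ref{eq:bias}),
\begin{equation*}
\sum_{b=1}^K\E\big[\one\{b\in P\}n_\tau\Delta_b\big]\le\bar n\Big(\frac R\delta+K\cdot\frac RK\Big)\le\frac{2\bar nR}{\delta}.
\end{equation*}
The terms are nonnegative, and $\pi(j+1)$ is uniform on $K-j$ users. Conditioning on $\mathcal E_\ell$ costs a factor of at most $N/(N-\ell_2)$. Summing over at most $N$ values of $\ell$ gives the last term in the lemma. Now combine (\ref{eq:step1}) and (\ref{eq:step2}).
\end{IEEEproof}

As $N$ and $K$ grow, the error terms vanish and Lemma \ref{lem:packet} becomes a differential inequality. Below, $\alpha$, $\beta$ and $y$ measure revealed transmissions, caches and files, and subscripts denote partial derivatives. The proof of the next lemma is in Appendix A.

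\begin{lemma}
\label{lem:limit}
Let $R>R_\infty(\mu)$ and $\epsilon>0$. There is a smooth function $G(\alpha,\beta,y)\ge0$ on $[0,\infty)^3$ with the following properties.
\begin{enumerate}
\item[(i)] $G(0,0,0)\ge1-\epsilon$, and $G(\alpha,\beta,y)\le(1-y)^+$.
\item[(ii)] $G$ is nonincreasing and convex in each variable separately.
\item[(iii)] $-G_\alpha\le R+1$ and $-G_\beta\le\mu$.
\item[(iv)] $G_{\alpha\beta}\ge-G_y$.
\end{enumerate}
\end{lemma}

\subsection{An analytic bound on the profile}

Conditions (i), (ii) and (iv) are symmetric in $\alpha$ and $\beta$. This lets us reduce the problem to a single convex function on the diagonal $\alpha=\beta$. We test that function against the weight
\begin{equation*}
\psi(t)=\Big(1+\frac{7t}{8}\Big)e^{-10t/3},
\end{equation*}
which decreases from $1$ to $0$. For $T>0$ define
\begin{equation}
J(T)=\frac{1-\psi(T)}{2T}+\int_0^T\psi(t)\Big(1-\frac tT+\frac{3Tt}{2}-\frac{t^2}{2}\Big)dt+(T^2-1)\int_T^\infty\psi(t)\,dt. \label{eq:J}
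\end{equation}
The following claim is verified in Appendix B.

\begin{claim}
\label{clm:J}
$J(T)\ge0.846$ for all $T>0$.
\end{claim}

\begin{theorem}
\label{thm:lower}
For every $0<\mu<1$,
\begin{equation*}
R_\infty(\mu)+1\ge\frac{c_0}{\mu},\qquad c_0=0.846^2 .
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Take $R>R_\infty(\mu)$, $\epsilon>0$, and $G$ from Lemma \ref{lem:limit}. Put $\rho=\sqrt{(R+1)\mu}$. The substitution $(\alpha,\beta)\mapsto(c\alpha,\beta/c)$ preserves (i), (ii) and (iv). For a suitable $c$ it makes both bounds in (iii) equal to $\rho$. We then average $G(\alpha,\beta,y)$ with $G(\beta,\alpha,y)$, and so may assume that $G$ is symmetric.

{\it Step 1: eliminating $y$.} Let
\begin{equation*}
h(\alpha,\beta)=G(\alpha,\beta,0),\qquad A(\alpha,\beta)=\int_0^1G(\alpha,\beta,y)\,dy,\qquad V(\beta)=\int_0^\infty h(\alpha,\beta)\,d\alpha .
\end{equation*}
Integrating (iv) over $y$ gives $A_{\alpha\beta}\ge h$. Since $A_\beta\le0$, we get $-A_\beta(0,\beta)\ge V(\beta)$. Since $A(0,0)\le1/2$,
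\begin{equation}
0\le A(0,\beta)\le\frac12-\int_0^\beta V(s)\,ds. \label{eq:A}
\end{equation}
Convexity in $y$ gives $A\ge h+\frac12G_y(\alpha,\beta,0)$. So (iv) implies $h_{\alpha\beta}\ge2(h-A)$, and by (\ref{eq:A}),
\begin{equation}
h_{\alpha\beta}(0,\beta)\ge k(\beta),\qquad\text{where}\quad k(\beta)=2h(0,\beta)-1+2\int_0^\beta V(s)\,ds. \label{eq:k}
\end{equation}

{\it Step 2: passing to the diagonal.} Let $D(t)=h(t,t)$ and $r(t)=-h_\alpha(t,t)$. By symmetry, $r=-D'/2$. Convexity in $\alpha$ and (\ref{eq:k}) give
\begin{equation*}
r(t)\le-h_\alpha(0,t)\le\rho-\int_0^tk(\beta)\,d\beta .
\end{equation*}
Multiply by $-\psi'(t)\ge0$ and integrate over $t\ge0$. The result is
\begin{equation}
\rho\ge\int_0^\infty\big(-\psi'(t)\big)r(t)\,dt+\int_0^\infty\psi(\beta)k(\beta)\,d\beta. \label{eq:rho}
\end{equation}

{\it Step 3: decomposing the diagonal.} The function $D$ is convex, because $h_{\alpha\alpha}$, $h_{\beta\beta}$ and $h_{\alpha\beta}$ are all nonnegative. By (\ref{eq:A}), the integral of $h$ over the quadrant is at most $1/2$. Hence $t^2D(t)\le1/2$ and $D(t)\to0$. With the measure $\nu(dT)=TD''(T)\,dT$, whose total mass is $D(0)$, we therefore have
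\begin{equation*}
D(t)=\int\Big(1-\frac tT\Big)^{+}\nu(dT),\qquad r(t)=\int\frac{\one\{t<T\}}{2T}\,\nu(dT).
\end{equation*}
For $\alpha\le\beta$, the tangent to $h(\cdot,\beta)$ at the point $\beta$ gives $h(\alpha,\beta)\ge D(\beta)+(\beta-\alpha)r(\beta)$. Together with symmetry, this shows that for all $\alpha,\beta\ge0$,
\begin{equation*}
h(\alpha,\beta)\ge\int\one\{\max(\alpha,\beta)<T\}\Big(1-\frac{\alpha+\beta}{2T}\Big)\nu(dT).
\end{equation*}
Integrating over $\alpha$ gives
\begin{equation*}
V(\beta)\ge\int\one\{\beta<T\}\Big(\frac{3T}4-\frac\beta2\Big)\nu(dT).
\end{equation*}
Substituting both bounds in (\ref{eq:k}), we find
\begin{equation*}
k(\beta)+1\ge\int\Big[\one\{\beta<T\}\Big(2-\frac\beta T+\frac{3T\beta}2-\frac{\beta^2}2\Big)+\one\{\beta\ge T\}\,T^2\Big]\nu(dT).
\end{equation*}

{\it Step 4: conclusion.} Let $\psi_0=\int_0^\infty\psi$. Insert the expression for $r$ and the bound on $k$ in (\ref{eq:rho}), and compare with (\ref{eq:J}). By Claim \ref{clm:J} and (i),
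\begin{equation*}
\rho\ge\int\big(J(T)+\psi_0\big)\,\nu(dT)-\psi_0\ge(1-\epsilon)(0.846+\psi_0)-\psi_0 .
\end{equation*}
Letting $\epsilon\to0$ gives $(R+1)\mu\ge c_0$. Finally let $R$ decrease to $R_\infty(\mu)$.
\end{IEEEproof}

\section{Multiplicative Gap between the Upper and Lower Bounds}
\label{sec:gap}

The symmetry used in Theorem \ref{thm:lower} also holds for the schemes themselves, and for every library size.

\begin{theorem}
\label{thm:symmetry}
If $(M,R)$ is achievable for $(N,N^K)$, then $(R,M)$ is achievable for $(N,K)$. In particular, for each $N$, the set of pairs achievable for every number of users is symmetric in $M$ and $R$.
\end{theorem}
\begin{IEEEproof}
Take a scheme for $N^K$ users, and index these users by the vectors $d\in[N]^K$. Write $Z'_d$ for their caches. For $k\in[K]$, let $X'_k$ be the transmission for the demand in which every user $d$ requests file $d_k$.

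Now build a scheme for $K$ users. User $k$ caches $X'_k$, which has at most $RF$ bits. When the demand is $d$, the server sends $Z'_d$, which has at most $MF$ bits. User $k$ then holds $(X'_k,Z'_d)$. It runs the decoder of user $d$ in the original scheme and obtains $W_{d_k}$. The error probability does not increase.
\end{IEEEproof}

\begin{theorem}
\label{thm:gap}
The following bounds hold for unrestricted codes.
\begin{enumerate}
\item[(a)] For $0<\mu<1$,
\begin{equation*}
\frac{c_0}{\mu}\le R_\infty(\mu)+1\le\frac1\mu .
\end{equation*}
If $\mu\le1/200$, the achievable rate $1/\mu-1$ is at most $\frac75R_\infty(\mu)$.
\item[(b)] For $M>0$ we have $R^\star_{N,\infty}(M)\le N/(M+1)$ for every $N$, and
\begin{equation*}
\liminf_{N\to\infty}\frac{R^\star_{N,\infty}(M)}{N}\ge\frac{c_0}{M+1}.
\end{equation*}
Thus the achievable rate $N/(M+1)$ is at most $\frac75R^\star_{N,\infty}(M)$ for all large $N$.
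\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The display in (a) combines (\ref{eq:ach}) with Theorem \ref{thm:lower}. The ratio of the two bounds on $R_\infty(\mu)$ is $(1-\mu)/(c_0-\mu)$. This is at most $7/5$ when $2\mu\le7c_0-5=0.010012$.

For (b), apply (\ref{eq:ach}) with $\mu=1/(M+1)$. It shows that $(N/(M+1),M)$ is achievable for every number of users. By Theorem \ref{thm:symmetry}, so is $(M,N/(M+1))$.

For the converse, let $\theta<1$ exceed the lower limit in (b). For infinitely many $N$, the pair $(M,\theta N)$ is achievable for every number of users. By Theorem \ref{thm:symmetry}, so is $(\theta N,M)$. Hence $R_\infty(\theta)\le M$, and Theorem \ref{thm:lower} gives $\theta\ge c_0/(M+1)$. The last statement follows because $c_0>5/7$.
\end{IEEEproof}

\section{Lower Bounds for Variants of the Problem}
\label{sec:variants}

In this section $\mu$ is fixed, and the limits are those in the definition of $R_\infty(\mu)$.

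\subsection{Average rate}
Suppose the length of $X_d$ may depend on $d$, and $R$ bounds its mean over uniform demands. Each $d(Q,s)$ is uniform on $[N]^K$ and independent of $(P,\tau)$. The proofs above use $H(X_d)\le R$ only after averaging over such a demand. So Theorem \ref{thm:gap}(a) also holds for the optimal average rate.

\subsection{Decentralized and device-to-device caching}
Fixing the random choices of a decentralized scheme gives a scheme of Section \ref{sec:background}. The scheme behind (\ref{eq:ach}) is itself decentralized. So Theorem \ref{thm:gap}(a) holds for decentralized caching.

In a device-to-device network, the users' transmissions taken together are a function of the library. Their sum rate therefore obeys Theorem \ref{thm:lower}. The scheme of \cite{jcm16} has sum rate $1/\mu-1$ whenever $K\mu$ is a positive integer. With memory sharing between these points, Theorem \ref{thm:gap}(a) holds here too.

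\subsection{Multiple requests}
Suppose each user requests $l$ files, and let $N$ grow through multiples of $l$. Bundle the files in groups of $l$. A scheme of rate $R$ then becomes a single-request scheme of rate $R/l$ with the same $\mu$. In the other direction, we can run the delivery phase behind (\ref{eq:ach}) $l$ times. The optimal limiting rate thus satisfies $c_0/\mu\le R/l+1\le1/\mu$.

\section{Comparison with Existing Results}
\label{sec:comparison}

\subsection{Fixed cache fraction}
Let $N$ and then $K$ grow. The first converse of \cite{yma19} becomes $s-s(s+1)\mu/2$ for integers $s\ge1$. For $\mu\le1/3$, the second becomes $2s-1-2s(s-1)\mu$, optimized over real $s\ge2$. The second is then the larger, and its value is $1/(2\mu)+\mu/2$. Theorem \ref{thm:lower} is strictly stronger for every $\mu\le0.19$. Table \ref{tab:compare} gives some values.

\begin{table}[h]
\centering
\caption{Bounds on $R_\infty(\mu)$}
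\label{tab:compare}
\begin{tabular}{|c|c|c|c|}
\hline
$\mu$ & Converse of \cite{yma19} & Theorem \ref{thm:lower} & Achievable rate \\ \hline
$0.1$ & $5.05$ & $6.15$ & $9$ \\
$0.05$ & $10.02$ & $13.31$ & $19$ \\
$0.01$ & $50.00$ & $70.57$ & $99$ \\ \hline
\end{tabular}
\end{table}

For larger $\mu$ the bounds of \cite{yma19} are better. They also apply to all finite $N$ and $K$, whereas our argument takes $N$ exponentially large in $K^2$.

\subsection{Fixed cache size}
Let $K$ and then $N$ grow. The best rate with uncoded placement is asymptotic to $N(1-e^{-M})/M$ \cite{yma18}. This exceeds $N/(M+1)$ by a constant factor for every $M>0$. At $M=1$, for instance, the two rates are about $0.632N$ and $0.5N$. On the converse side, the first bound of \cite{yma19} is about $N/(2M)$ for large $M$, compared with $c_0N/(M+1)$ in Theorem \ref{thm:gap}(b).

\section{Conclusions and Future Work}
\label{sec:conclusions}

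For unrestricted codes, we have determined $R+1$ within a factor $7/5$ when the cache fraction is fixed, and $R$ within the same factor when the cache size is fixed. Both results concern large systems. The first comes from a differential inequality for the uncertainty left in the library. The second follows from the first through an exact symmetry between caches and transmissions.

Whether $R_\infty(\mu)=1/\mu-1$ for $\mu<1/2$ remains open. We have not found the best constant implied by Lemma \ref{lem:limit}. It would also be useful to have a version of Lemma \ref{lem:packet} that is effective for moderate $N$ and $K$.

\appendix

\subsection{Proof of Lemma \ref{lem:limit}}

For each $K\ge2$ put $\delta=K^{-1/2}$. The numbers $\bar n$ and $\Gamma$ then depend only on $K$ and $R$. Since $R>R_\infty(\mu)$, we can choose $N\ge K(\bar n+\Gamma)$ such that $(\mu N,R)$ is achievable for $(N,K)$. For $j\le K$ and $\alpha,y\ge0$, define
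\begin{equation*}
f^K_j(\alpha,y)=\frac1N\,\sH\big(\lfloor\alpha N/\bar n\rfloor,\,j,\,\lfloor yN\rfloor\big).
\end{equation*}
The grid spacings are at most $1/K$, and Claim \ref{clm:basic} bounds the increments. By the Arzel\`a--Ascoli theorem and a diagonal argument, some subsequence of $K$ makes $f^K_j$ converge locally uniformly to a function $f_j$, for every $j\ge0$. The limits inherit the following properties from Claim \ref{clm:basic}.
\begin{itemize}
\item $0\le f_j(\alpha,y)\le(1-y)^+$ and $f_0(0,0)=1$.
\item $f_j(\alpha,y)$ is nonincreasing in $\alpha$, $y$ and $j$, at rates at most $R$, $1$ and $\mu$.
\item All second differences in $(\alpha,y,j)$, pure or mixed, are nonnegative.
\end{itemize}

Fix $j$, $0\le\alpha_1<\alpha_2$ and $0\le y_1<y_2<1$. Apply Lemma \ref{lem:packet} with $\ell_1=\lfloor y_1N\rfloor$ and $\ell_2=\lfloor y_2N\rfloor$. Sum over $\lfloor\alpha_1N/\bar n\rfloor\le i<\lfloor\alpha_2N/\bar n\rfloor$ and divide by $N^2$. The left side telescopes in $i$. The error terms are $O(\Gamma/N+\delta+1/(\delta K))$, which tends to zero. Writing $z_j=f_j-f_{j+1}$, we obtain
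\begin{equation}
\int_{y_1}^{y_2}\big[z_j(\alpha_1,y)-z_j(\alpha_2,y)\big]dy\ge\int_{\alpha_1}^{\alpha_2}\big[f_{j+1}(\alpha,y_1)-f_{j+1}(\alpha,y_2)\big]d\alpha. \label{eq:rect}
\end{equation}
All the functions are continuous and vanish for $y\ge1$. So (\ref{eq:rect}) holds for all $0\le y_1<y_2$.

Now replace $f_j(\alpha,y)$ by the average of $f_j(\alpha+s,y+t)$ against a smooth probability density on $[0,\eta]^2$, where $\eta=\epsilon/(R+1)$. This preserves (\ref{eq:rect}) and all the listed properties, except that now $f_0(0,0)\ge1-\epsilon$. The new functions are smooth, with derivatives bounded uniformly in $j$. Shrinking the rectangle in (\ref{eq:rect}) gives
\begin{equation}
\partial_\alpha(f_{j+1}-f_j)\ge-\partial_yf_{j+1}. \label{eq:point}
\end{equation}

Finally, let the number of caches be Poisson, and reveal one extra file with each transmission:
\begin{equation*}
G(\alpha,\beta,y)=\sum_{j\ge0}w_j\,f_j(\alpha,y+\alpha),\qquad w_j=e^{-\beta}\frac{\beta^j}{j!}.
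\end{equation*}
Differentiating in $\beta$ replaces $f_j$ by $f_{j+1}-f_j$. Differentiating in $\alpha$ applies $\partial_\alpha+\partial_y$. Properties (i)--(iii) therefore follow from the list above. By (\ref{eq:point}),
\begin{equation*}
G_{\alpha\beta}=\sum_jw_j\,(\partial_\alpha+\partial_y)(f_{j+1}-f_j)\ge-\sum_jw_j\,\partial_yf_j=-G_y,
\end{equation*}
which is (iv). \hfill$\blacksquare$

\subsection{Proof of Claim \ref{clm:J}}

Evaluating the integrals in (\ref{eq:J}) gives, with exact decimal coefficients,
\begin{align*}
TJ(T)={}&0.36275+0.3304875\,T+0.205875\,T^2\\
&-e^{-10T/3}\big(0.36275+0.6892375\,T+0.3075\,T^2+0.039375\,T^3\big).
\end{align*}
Put $T=0.3x$. Then $T\big(J(T)-0.846\big)=e^{-x}\big(e^xq(x)-v(x)\big)$, where
\begin{align*}
q(x)&=0.36275-0.15465375\,x+0.01852875\,x^2,\\
v(x)&=0.36275+0.20677125\,x+0.027675\,x^2+0.001063125\,x^3 .
\end{align*}
Write $e^xq(x)-v(x)=\sum_{n\ge0}a_nx^n$. The coefficient of $x^n$ in $e^xq(x)$ is
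\begin{equation*}
\frac{0.36275-0.15465375\,n+0.01852875\,n(n-1)}{n!}.
\end{equation*}
Its numerator increases for $n\ge5$ and is positive at $n=7$, so $a_n>0$ for all $n\ge7$. Direct substitution gives $a_0=0$, $a_1>0$, and the following lower bounds.
\begin{center}
\begin{tabular}{|c|cccccccc|}
\hline
$n$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$\\ \hline
$10^6a_n\ge$ & $17500$ & $590$ & $-1400$ & $-333$ & $-13$ & $11$ & $4$ & $0.8$\\ \hline
\end{tabular}
\end{center}
It therefore suffices to show that, for $x\ge0$,
\begin{equation*}
17500+590x-1400x^2-333x^3-13x^4+11x^5+4x^6+0.8x^7\ge0 .
\end{equation*}
This polynomial equals $(x-3)^2B(x)+129-3835.6\,(x-4)$, where
\begin{equation*}
B(x)=0.8x^5+8.8x^4+56.6x^3+247.4x^2+642x+225.4 .
\end{equation*}
For $0\le x\le4$, all three terms are nonnegative. For $x\ge4$, we have $B(x)\ge247.4\cdot16>3835.6$ and $(x-3)^2\ge x-4$, so the sum is again positive. \hfill$\blacksquare$

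\end{document}
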